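\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\Sph}{\hat{\mathbb{C}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hol}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\id}{\mathrm{id}}
\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\begin{document}

\begin{center}
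{\Large\bf Convergent Wick--type star products on Riemann surfaces:\\[2mm]
A short proof of the classification}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every hyperbolic Riemann surface $X$ inherits from the unit disk a Fr\'echet
algebra $\A(X)$ with a convergent star product. Kraus, Roth, Schlei{\ss}inger
and Waldmann showed that exactly four such algebras occur up to strong
isomorphy: one for the disk, one for all annuli, one for the punctured disk,
and the constants for all other surfaces. We give a short proof of their
theorem. One application of the identity theorem determines the functions
invariant under a single covering transformation. This yields both the
rigidity statement and the isomorphy for annuli. Annuli are then distinguished
from the punctured disk by counting characters.
\end{abstract}

\section{Introduction}

\blfootnote{2020 \textit{Mathematics Subject Classification.} Primary 30F35, 53D55; Secondary 30F45}
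\blfootnote{\textit{Key words.} Convergent star product, Riemann surfaces, identity theorem, characters}
Write $\Hol(M)$ for the Fr\'echet space of holomorphic functions on a complex
manifold $M$, with the topology of locally uniform convergence. Let $\D$ be the
unit disk, $\Sph$ the Riemann sphere, and
\[
 \Omega:=\{(z,w)\in\Sph^2 : z\ne 1/w\},\qquad
 \A(\D):=\{\D\ni z\mapsto F(z,\overline z) : F\in\Hol(\Omega)\}.
\]
A function in $\A(\D)$ determines its extension $F$ (see \cite[p.~18]{Range}),
so $\A(\D)$ carries the topology of $\Hol(\Omega)$. This space is the domain of
the convergent Wick--type star product $\star_{\D,\hbar}$ of Kraus, Roth,
Sch\"otz and Waldmann \cite{KRSW}; earlier work on this product includes
\cite{BW,CGR}. The parameter $\hbar$ ranges over
$\mathscr D:=\C\setminus\{0,-1,-1/2,-1/3,\ldots\}$.

\begin{theorem}[\cite{KRSW,SS,HMRS}]\label{thm:disk}
For each $\hbar\in\mathscr D$ the product $\star_{\D,\hbar}$ makes $\A(\D)$ a
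Fr\'echet algebra. For $\varphi\in\Aut(\D)$ the map $f\mapsto f\circ\varphi$ is
an automorphism of this Fr\'echet algebra. In terms of the Wirtinger
derivatives $\partial$ and $\overline\partial$,
\begin{equation}\label{eq:origin}
 (f\star_{\D,\hbar}g)(0)=\sum_{n=0}^\infty\frac{c_n(\hbar)}{n!}\,
 \overline\partial^{\,n}f(0)\,\partial^ng(0),
 \qquad c_n(\hbar):=\prod_{j=0}^{n-1}\frac{\hbar}{1+j\hbar}.
\end{equation}
\end{theorem}

The first two assertions come from the construction in \cite{KRSW}. Formula
\eqref{eq:origin} is the value at the origin of the formula in
\cite[Section~6]{HMRS}, which rests on \cite{SS}; we normalize as in
\cite[(6.2)]{KRSchW}. Since $\Aut(\D)$ acts transitively, invariance and
\eqref{eq:origin} determine the product and may be read as its definition.
Nothing else about star products will be assumed.

\begin{definition}[The algebras $\A(X)$ and strong isomorphy, \cite{KRSchW}]
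Given a universal covering $p:\D\to X$ of a hyperbolic Riemann surface, put
\[
 \A(X):=\{f:X\to\C \,:\, f\circ p\in\A(\D)\},\qquad
 (f\star_{X,\hbar}g)\circ p:=(f\circ p)\star_{\D,\hbar}(g\circ p),
\]
and give $\A(X)$ the topology induced by $f\mapsto f\circ p$. A \emph{strong
isomorphism} is a single map $\A(X)\to\A(Y)$ which is an isomorphism of
Fr\'echet algebras for all $\hbar\in\mathscr D$. If there is one, we write
$\A(X)\simeq\A(Y)$.
\end{definition}

The invariance in Theorem \ref{thm:disk} ensures that the product descends to
$X$ and that nothing depends on the choice of $p$. Let $\D^*:=\D\setminus\{0\}$
and $A_R:=\{z\in\C:1/R<|z|<R\}$ for $R>1$. The subject of this note is the
following classification.

\begin{theorem}[Kraus, Roth, Schlei{\ss}inger, Waldmann {\cite[Theorem 1.5]{KRSchW}}]\label{thm:main}
For every hyperbolic Riemann surface $X$ and every $R>1$:
\begin{itemize}
\item[(a)] $\A(X)\simeq\A(\D)$ precisely when $X$ is biholomorphic to $\D$;
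\item[(b)] $\A(X)\simeq\A(A_R)$ precisely when $X$ is biholomorphic to $A_{R'}$
for some $R'>1$;
\item[(c)] $\A(X)\simeq\A(\D^*)$ precisely when $X$ is biholomorphic to $\D^*$;
\item[(d)] if $X$ is of none of these three types, every function in $\A(X)$ is
constant.
\end{itemize}
\end{theorem}

The proof in \cite{KRSchW}, the only one known to us, finds the invariant
functions by three separate arguments. It uses Laurent series for annuli,
Fourier series for $\D^*$, and the structure of limit sets for non--elementary
Fuchsian groups. It then compares two annuli by constructing homeomorphisms
with $\Hol(\C)$ and transporting the star product series term by term. An
asymptotic expansion as $\hbar\to0$, taken from \cite{HMRS}, separates annuli
from $\D^*$.

The proof below replaces the three arguments by one observation. An invariant
function which vanishes on one line $\{z=\mathrm{const}\}$ vanishes on a whole
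orbit of such lines, and these lines accumulate. The resulting description of
the invariant functions shows that any nonconstant one determines the fixed
points of every covering transformation. This gives (d) without limit sets or
the classification of elementary groups. It also shows that the algebras of all
annuli lift to the \emph{same} algebra on the half--plane, so there is no
isomorphism to construct. Finally, a count of characters takes the place of the
asymptotic expansion.

Several ingredients are due to \cite{KRSchW}: the half--plane model, the
statement of Theorem \ref{thm:one}, formula \eqref{eq:entire} in other
coordinates, the observation that invariant functions are constant on the lines
over hyperbolic fixed points, and the idea of examining how the square of a
generator depends on $\hbar$. All that we need of them is proved here. Theorem
\ref{thm:one} is also related to the theorem of Barth and Otte \cite{BO}, by
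which a holomorphic function on a reductive group that is invariant under a
subgroup is invariant under its Zariski closure. We do not use that theorem.
Telling algebras of holomorphic functions apart by their characters is a
classical device, see Bers \cite{Bers}.

Section \ref{sec:basic} moves the problem to the half--plane. Section
\ref{sec:inv} determines the invariant functions, and Section \ref{sec:prod}
computes their products. Section \ref{sec:proof} assembles the proof of Theorem
\ref{thm:main}.

\section{Basic properties of the half--plane model}\label{sec:basic}

Let $\UH$ be the upper half--plane and $G:=\{(z,w)\in\Sph^2:z\neq w\}$. For
$z\in\UH$ the M\"obius transformation
\[
 \varphi_z(\zeta):=\frac{z-\overline z\zeta}{1-\zeta}
\]
maps $\D$ onto $\UH$ and $0$ to $z$. The biholomorphic map
$(\zeta,\eta)\mapsto(\varphi_i(\zeta),\varphi_i(1/\eta))$ from $\Omega$ onto $G$
sends $(\zeta,\overline\zeta)$ to
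$(\varphi_i(\zeta),\overline{\varphi_i(\zeta)})$. Hence restriction to the
points $(z,\overline z)$, $z\in\UH$, identifies the Fr\'echet space $\Hol(G)$
with $\A(\UH)$. We write $\star_\hbar$ for the resulting product on $\Hol(G)$.
Since each $\gamma\in\Aut(\UH)$ has real coefficients, it acts on $\Hol(G)$ by
$F\mapsto F(\gamma(z),\gamma(w))$.

Let $p:\UH\to X$ be a universal covering with covering group $\Gamma$. Apply
the definition to the coverings $p\circ\varphi_i$ of $X$ and $\varphi_i$ of
$\UH$. It says that $f\mapsto f\circ p$ is an identification
\begin{equation}\label{eq:lift}
 \A(X)=\{F\in\Hol(G): F\text{ is $\Gamma$--invariant}\}
\end{equation}
which respects the topology and all the products $\star_\hbar$.

We recall some textbook facts about $\Gamma$, see \cite{Hub}. It is discrete,
and a change of $p$ replaces it by an arbitrary conjugate in $\Aut(\UH)$. An
element $\gamma\neq\id$ of $\Gamma$ has no fixed point in $\UH$, so it is
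conjugate in $\Aut(\UH)$ to a member of one of the groups
\[
 M_0:=\{z\mapsto z+b: b\in\R\},\qquad M_1:=\{z\mapsto cz: c>0\}.
\]
The set $M_k\setminus\{\id\}$ consists of all $\gamma\in\Aut(\UH)$ whose fixed
point set $\Fix(\gamma)\subseteq\Sph$ equals $P_k$, where
\[
 P_0:=\{\infty\},\qquad P_1:=\{0,\infty\}.
\]
Both groups are isomorphic to $\R$, so their discrete subgroups are cyclic. The
quotient of $\UH$ by $z\mapsto z+b$, $b>0$, is $\D^*$. The quotient by
$z\mapsto cz$, $c>1$, is $A_R$ with $\log R=\pi^2/\log c$.

\section{Holomorphic functions invariant under one M\"obius transformation}\label{sec:inv}

The functions
\[
 u_0(z,w):=\frac1{z-w},\qquad u_1(z,w):=\frac{w}{z-w}
\]
are holomorphic on $G$, and $u_k$ is $M_k$--invariant. For fixed $z\in\Sph$,
the function $u_k(z,\cdot)$ is either constant or a M\"obius transformation
with pole $z$. More precisely,
\begin{equation}\label{eq:slice}
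 u_k(z,\cdot):\Sph\setminus\{z\}\to\C\quad\text{is}\quad
 \begin{cases}\text{constant}&\text{if }z\in P_k,\\
 \text{biholomorphic}&\text{if }z\notin P_k.\end{cases}
\end{equation}
We put $\B_k:=\{g\circ u_k:g\in\Hol(\C)\}\subseteq\Hol(G)$.

\begin{theorem}[Invariant functions]\label{thm:one}
Let $k\in\{0,1\}$ and $\gamma\in M_k\setminus\{\id\}$. The set of
$\gamma$--invariant functions in $\Hol(G)$ is $\B_k$.
\end{theorem}

\begin{proof}
All members of $\B_k$ are invariant. Conversely, let $F$ be
$\gamma$--invariant. By \eqref{eq:slice} there is an entire function $g$ with
$F(1,\cdot)=g\circ u_k(1,\cdot)$. The function $E:=F-g\circ u_k$ is
$\gamma$--invariant and vanishes for $z=1$, so it vanishes for $z=\gamma^n(1)$,
$n\in\Z$. These points accumulate at $\infty$. For each $w\in\C$, the function
$E(\cdot,w)$ is holomorphic on the domain $\Sph\setminus\{w\}$, which contains
$\infty$. By the identity theorem it is zero. Hence $E=0$ on $G$ by continuity.
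\end{proof}

\begin{corollary}[Rigidity]\label{cor:rigid}
If $\A(X)$ contains a nonconstant function, then $X$ is biholomorphic to $\D$,
to $\D^*$ or to an annulus $A_R$.
\end{corollary}

\begin{proof}
We may assume $\Gamma\ne\{\id\}$. Let $F\in\Hol(G)$ be nonconstant and
$\Gamma$--invariant. We claim that
\begin{equation}\label{eq:fix}
 \Fix(\gamma)=\{z\in\Sph:F(z,\cdot)\text{ is constant}\}
 \qquad\text{for all }\gamma\in\Gamma\setminus\{\id\}.
\end{equation}
For $\sigma\in\Aut(\UH)$, passing to $\sigma^{-1}\gamma\sigma$ and
$F(\sigma(z),\sigma(w))$ replaces both sides by their preimages under $\sigma$.
So it suffices to treat $\gamma\in M_k$. Then $F=g\circ u_k$ with $g$
nonconstant by Theorem \ref{thm:one}, and both sides equal $P_k$ by
\eqref{eq:slice}.

The right side of \eqref{eq:fix} does not involve $\gamma$, so all elements of
$\Gamma\setminus\{\id\}$ have the same fixed point set. After conjugating
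$\Gamma$, this set is $P_0$ or $P_1$. Thus $\Gamma$ is a nontrivial discrete
subgroup of $M_0$ or $M_1$, and $X$ is $\D^*$ or an annulus.
\end{proof}

\section{The star product for annuli and the punctured disk}\label{sec:prod}

\begin{lemma}[Product formula]\label{lem:prod}
Let $j,k\in\{0,1\}$ and $g,h\in\Hol(\C)$. At every point $(z,\overline z)$ with
$z\in\UH$,
\begin{equation}\label{eq:prod}
 (g\circ u_j)\star_\hbar(h\circ u_k)
 =\sum_{n=0}^\infty\frac{c_n(\hbar)}{n!}\,(u_j+j)^n\,u_k^n\;
 g^{(n)}(u_j)\,h^{(n)}(u_k).
\end{equation}
\end{lemma}

\begin{proof}
Put $w:=\overline z$ and $\varphi:=\varphi_z$. Then
$\varphi(\zeta)-w=(z-w)/(1-\zeta)$ and
$z-\overline{\varphi(\zeta)}=(z-w)/(1-\overline\zeta)$. Since $u_k=w^k/(z-w)$
and $u_j+j=z^j/(z-w)$, we get
\[
 u_k\big(\varphi(\zeta),w\big)=u_k-\zeta\,u_k,\qquad
 u_j\big(z,\overline{\varphi(\zeta)}\big)=u_j-\overline\zeta\,(u_j+j),
\]
where the right sides are evaluated at $(z,w)$. Now compute the product with
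the covering $\varphi:\D\to\UH$ and formula \eqref{eq:origin}. When
$\partial^n$ is applied at $\zeta=0$ to a function
$F(\varphi(\zeta),\overline{\varphi(\zeta)})$ with $F$ holomorphic, the second
argument may be frozen at $w$. For $\overline\partial^{\,n}$ the first may be
frozen at $z$. So the two derivatives in \eqref{eq:origin} are
$(-1)^n(u_j+j)^ng^{(n)}(u_j)$ and $(-1)^nu_k^nh^{(n)}(u_k)$.
\end{proof}

Identify $\B_k$ with $\Hol(\C)$, as a vector space, by the bijection
$g\mapsto g\circ u_k$. By \eqref{eq:prod} the product of $\B_k$ becomes
\begin{equation}\label{eq:entire}
 (g\star_\hbar h)(t)=\sum_{n=0}^\infty\frac{c_n(\hbar)}{n!}\,
 t^n(t+k)^n\,g^{(n)}(t)\,h^{(n)}(t),\qquad t\in\C,
\end{equation}
once we know that this series defines an entire function. To see this, note
that $(n+1)c_{n+1}(\hbar)/c_n(\hbar)\to1$, so $n!\,c_n(\hbar)=O(2^n)$. On
$|t|\le r$, Cauchy's estimates on circles of radius $2(r+1)$ give
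$t^n(t+k)^ng^{(n)}(t)h^{(n)}(t)=O(n!^2\,4^{-n})$. The terms of the series are
therefore $O(2^{-n})$, uniformly on $|t|\le r$.

In particular, $\B_0$ and $\B_1$ are commutative with unit $1$. By a
\emph{joint character} of $\B_k$ we mean a linear functional $\chi$ with
$\chi(1)=1$ which is multiplicative for every $\star_\hbar$,
$\hbar\in\mathscr D$.

\begin{proposition}[Counting characters]\label{prop:char}
The algebra $\B_1$ has at least two joint characters, whereas $\B_0$ has
exactly one.
\end{proposition}

\begin{proof}
By \eqref{eq:entire}, evaluation at a zero of $t(t+k)$ is a joint character of
$\B_k$. This gives two for $\B_1$ and one for $\B_0$.

Let $\chi$ be any joint character of $\B_0$, and write $t$ for the identity
function. In $\B_0$ we have $t\star_\hbar h=th+\hbar t^2h'$. Taking $h=t$ gives
$\chi(t)^2=(1+\hbar)\chi(t^2)$. As this holds for two different values of
$\hbar$, we get $\chi(t^2)=0$ and $\chi(t)=0$. Now fix $\hbar$. Every entire
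function $g=\sum a_nt^n$ can be written as
\[
 g=g(0)+t\star_\hbar h\qquad\text{with the entire function}\qquad
 h:=\sum_{n=0}^\infty\frac{a_{n+1}}{1+n\hbar}\,t^n .
\]
Hence $\chi(g)=g(0)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:lift}, Theorem \ref{thm:one} and Corollary \ref{cor:rigid}, a
suitable covering $\UH\to X$ identifies $\A(X)$, together with its topology and
all its products, with the following subalgebra of $\Hol(G)$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
Conformal type of $X$ & $\D$ & $A_R$, any $R>1$ & $\D^*$ & all others\\ \hline
$\A(X)$ & $\Hol(G)$ & $\B_1$ & $\B_0$ & $\C$
\end{tabular}
\end{center}
This proves (d). It also proves that surfaces in the same column, for instance
any two annuli, have strongly isomorphic algebras.

For the converse implications in (a)--(c) we have to show that no two of the
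four algebras are strongly isomorphic. Only $\C$ is one--dimensional. The
algebras $\B_0$ and $\B_1$ are commutative and $\Hol(G)$ is not, since
\eqref{eq:prod} gives
\[
 u_1\star_\hbar u_0-u_0\star_\hbar u_1=\hbar\,(u_1+1)u_0-\hbar\,u_0u_1
 =\hbar\,u_0\neq0 .
\]
Finally, a strong isomorphism between $\B_0$ and $\B_1$ would induce a
bijection between their joint characters, contrary to Proposition
\ref{prop:char}.
\end{proof}

\begin{remark}
The converse implications used neither continuity nor more than two values of
$\hbar$. So $\A(X)\simeq\A(Y)$ holds as soon as some linear bijection
$\A(X)\to\A(Y)$ is multiplicative for two different values of
$\hbar\in\mathscr D$.
\end{remark}

\end{document}
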